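# Which positive contractions satisfy a maximal inequality for their powers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the powers of a positive Dunford–Schwartz operator on a semifinite von Neumann algebra to satisfy the $L_p$ maximal inequality. It replaces the sufficient conditions of Stein, Junge–Xu, Bekjan and Palai–Ray. We also prove the maximal inequality for positive $\mathrm{Ritt}_E$ contractions acting on a single noncommutative $L_p$-space. On commutative $L_p$-spaces we show that the $\mathrm{Ritt}_E$ condition is necessary.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and write $L_p=L_p(\mathcal M)$. A *DS operator* is a positive linear map $T:\mathcal M\to\mathcal M$ with $T1\le1$ and $\tau\circ T\le\tau$. Complete positivity is never assumed. Put $M_n=M_n(T)=\frac1n\sum_{j=0}^{n-1}T^j$. We study the inequality
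$$\big\|{\sup_{n\ge0}}^+T^nx\big\|_p\le C\|x\|_p\qquad(x\in L_p).\tag{Max$_p$}$$

For a nonempty finite set $E\subset\mathbb T$, a contraction $T$ is *$\mathrm{Ritt}_E$ with constant $K$* (see [BL]) if
$$\|(\lambda-T)^{-1}\|\le K/\operatorname{dist}(\lambda,E)\qquad(1<|\lambda|\le2).$$

### Previous results

For DS operators, (Max$_p$) is known for all $1<p<\infty$ under each of the following conditions on $T:L_2\to L_2$:

- $T$ is self-adjoint (Stein [S1] for commutative $\mathcal M$, Junge–Xu [JX] in general);
- the numerical range lies in a Stolz domain (Bekjan [B]);
- the numerical range lies in a closed polygon $\Delta\subset\overline{\mathbb D}$ (Palai–Ray [PR, Theorem 1.1]).

The last is the strongest noncommutative result I know.

For a positive contraction on a single *commutative* $L_p$-space, (Max$_p$) holds if $T$ is $\mathrm{Ritt}_E$ (Le Merdy–Xu [LX] for $E=\{1\}$, and [PR] in general). On a single noncommutative $L_p$-space, the maximal inequality for the *averages* $M_n$ was recently proved in [NA], after partial results in [HRW]. Necessary conditions for (Max$_p$) are known for convolution powers on $\mathbb Z$ [BJR, Lo].

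### New results

**Theorem A.** For a DS operator $T$ the following are equivalent.

- **(a)** (Max$_p$) holds for every $1<p<\infty$.
- **(b)** (Max$_p$) holds for some $1<p<\infty$.
- **(c)** There are $1<p<\infty$, an integer $N$ and $c<N^{1/p}$ such that $\|\sup^+_{1\le i\le N}T^{n_i}x\|_p\le c\|x\|_p$ for all $x\in L_p$ and all $n_1,\dots,n_N\ge0$.
- **(d)** There is $\kappa\ge1$ such that
$$\|T^nz\|_2\le\kappa\|M_nz\|_2\qquad\text{for all }n\ge1\text{ and all positive }z\in L_2.$$

Under (d), the constant in (Max$_p$) depends only on $p$ and $\kappa$. The conditions hold for $T$ if and only if they hold for $T^*$.

The bound $N^{1/p}$ in (c) is the trivial one. So any uniform gain over it, for a single $N$, forces the full maximal inequality.

**Corollary B.** Let $d\zeta$ be normalized Haar measure on $\mathbb T$. A DS operator satisfies (a) whenever
$$\Gamma(T):=\sup_{1<r\le2}\,(r-1)\int_{\mathbb T}\|(r\zeta-T)^{-1}\|_{L_2\to L_2}^2\,d\zeta<\infty.$$
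This covers all DS operators that are $\mathrm{Ritt}_E$ on $L_2$, and in particular [PR, Theorem 1.1].

The next theorem removes the $L_1$ and $L_\infty$ hypotheses of [PR] altogether.

**Theorem C.** Let $1<p<\infty$, and let $T$ be a positive contraction on $L_p(\mathcal M)$ that is $\mathrm{Ritt}_E$ with constant $K$. Then (Max$_p$) holds with $C=C(p,K)\,|E|$.

To my knowledge this is new even for $E=\{1\}$, although of [NA] I have seen only the announced main result.

**Theorem D.** Let $1<p<\infty$. A positive contraction on a commutative $L_p$-space satisfies (Max$_p$) if and only if it is $\mathrm{Ritt}_E$ for some finite set $E$ of roots of unity.

No such spectral description holds for noncommutative $\mathcal M$: the spectrum of an operator in Theorem A can be the whole closed disc (§6). I do not obtain a characterization for contractions on a single noncommutative $L_p$-space.

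### Method

Condition (d) resembles the norm form of the Pimsner–Popa finite index inequality [PP]. We convert it into an operator inequality
$$T^{2^k}x\le C\cdot(\text{an ergodic average of }x)+h_k.$$
The errors $h_k$ are controlled by entropy differences, which telescope in $k$. Theorem A is proved in §§3–5, without spectral assumptions or square functions.

## 2. Preliminaries

Write $\mathcal S=L_1\cap\mathcal M$. A DS operator $R$ is a contraction on every $L_p$, and its adjoint $R^*$ is DS. We use Kadison's inequality $(Rz)^2\le R(z^2)$ for self-adjoint $z$, and Jensen's inequality $R(b^t)\le(Rb)^t$ for $b\ge0$ and $0<t\le1$ (see [C]).

**Maximal norms.** The norm $\|\sup^+_nx_n\|_p$ of $L_p(\mathcal M;\ell_\infty)$ is the infimum of $\|\alpha\|_{2p}\sup_n\|c_n\|_\infty\|\beta\|_{2p}$ over all factorizations $x_n=\alpha c_n\beta$. The following facts are standard; see [JX, §2].

- **(M1)** The norm is the supremum of the norms of finite subsequences. The spaces $L_p(\mathcal M;\ell_\infty)$ interpolate isometrically in $p$.
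- **(M2)** For $x_n\ge0$ the norm equals $\inf\{\|a\|_p:x_n\le a\ \forall n\}$. It also equals $\sup\{\sum\tau(x_nw_n):w_n\ge0,\ \|\sum w_n\|_{p'}\le1\}$.
- **(M3)** The norm is at most $(\sum\|x_n\|_p^p)^{1/p}$.
- **(M4)** Within a factor $2$, the norm equals $\inf\{\|a\|_p:\operatorname{Re}(\omega x_n)\le a\ \ \forall n,\ \forall\omega\in\mathbb T\}$.

**Abel means.** For $s\ge1$ put
$$J_s=(I+s(I-T))^{-1}=\frac1{1+s}\sum_{j\ge0}(1+1/s)^{-j}T^j.$$
Direct computation gives
$$M_{2m}=\tfrac12(I+T^m)M_m,\qquad J_{2m}=\tfrac12(I+J_{2m})J_m.\tag{2.1}$$
Comparing coefficients gives, on positive elements,
$$M_m\le4J_{2m},\qquad T^jJ_s\le e^{j/s}J_s.\tag{2.2}$$
Each $J_s$ is a convex combination of the $M_n$. For DS operators, the Junge–Xu maximal ergodic theorem [JX] therefore gives
$$\big\|{\sup_s}^+J_sx\big\|_p\le C_p\|x\|_p\qquad(1<p<\infty).\tag{2.3}$$

**Couplings.** Let $R$ be DS. Let $u=\sum s_ie_i$ and $u'=\sum t_jf_j$ be the spectral decompositions of two elements of $\mathcal S_+$ with finite spectrum. For $(s_i,t_j)\ne(0,0)$ put $\nu_{ij}=\tau(f_jRe_i)\in[0,\infty)$. If $\phi(0)\chi(0)=0$, then
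$$\tau\big(\chi(u')R\phi(u)\big)=\sum\phi(s_i)\chi(t_j)\nu_{ij}.\tag{2.4}$$
Scalar inequalities in $(s,t)$ thus give trace inequalities. Those used below extend to general $u,u'$ by approximating each from below by simple functions of itself.

**Inertia.** For self-adjoint $A\in\mathcal M$ put $n_+(A)=\tau(1_{(0,\infty)}(A))$. Then
$$A\le B\ \Rightarrow\ n_+(A)\le n_+(B),\qquad n_+(XAX^*)=n_+(A)\ \text{ for invertible }X\in\mathcal M.\tag{2.5}$$
The first statement holds because $1_{(0,\infty)}(A)\wedge1_{(-\infty,0]}(B)=0$. The second follows from $XAX^*\le XA_+X^*$ and symmetry.

## 3. A single scale

**Lemma 1.** Let $S$ be a positive contraction on $L_q$ and let $0<\eta<1$. Suppose that
$$\|S^nz\|_q\le\max\{(1-\eta)\|z\|_q,\ \eta^{-1}\|M_n(S)z\|_q\}\qquad(n\ge1,\ z\ge0).\tag{3.1}$$
Then $\|S^nz\|_q\le4\eta^{-2}\|M_n(S)z\|_q$ for all $n\ge1$ and $z\ge0$.

*Proof.* Put $\phi(j)=\|S^jz\|_q$ and $\Sigma=\|\sum_{j<n}S^jz\|_q$. Choose $l\in\{1,\dots,n\}$ maximizing $l\phi(l)$. It suffices to show that $l\phi(l)\le4\eta^{-2}\Sigma$. This is clear if $\phi(l)=0$. It is also clear if $l<2/\eta$, since $\phi(l)\le\phi(0)\le\Sigma$.

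Otherwise let $r=\lfloor\eta l/2\rfloor\ge\eta l/4$. Maximality gives $\phi(l-r)\le\phi(l)/(1-\eta/2)$, so $(1-\eta)\phi(l-r)<\phi(l)$. Applying (3.1) to $S^{l-r}z$ with exponent $r$ gives $\phi(l)\le\Sigma/(\eta r)$. ∎

**Proof of (c) ⇒ (d).** By (M3), the map $x\mapsto(T^{n_i}x)_{i\le N}$ has norm at most $N^{1/r}$ from $L_r$ to $L_r(\mathcal M;\ell_\infty)$, for every $r$. By interpolation we may therefore assume $p=2$ in (c).

Suppose (3.1) fails for $S=T$ and $q=2$. Then some $n$ and some $z\ge0$ satisfy
$$\|z\|_2=1,\qquad\|T^nz\|_2>1-\eta,\qquad\|M_nz\|_2<\eta.$$
Choose $n_1,\dots,n_N$ independently and uniformly in $\{0,\dots,n-1\}$, and put $z_i=T^{n_i}z$. Then $\mathbb E\|\sum z_i\|_2^2\le N+N^2\eta^2$. For some choice of the $n_i$, (M2) gives
$$N(1-\eta)^2\le\sum_i\tau(z_iz_i)\le c\,\Big\|\sum_i z_i\Big\|_2\le c\,(N+N^2\eta^2)^{1/2}.$$
Since $c<\sqrt N$, this is impossible for small $\eta$. Lemma 1 now gives (d). ∎

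**Lemma 2.** Assume (d), let $2\le q<\infty$, and put $S=T^*$. There is $\kappa_q$, depending only on $q$ and $\kappa$, such that $\|S^nz\|_q\le\kappa_q\|M_n(S)z\|_q$ for all $n\ge1$ and $z\ge0$.

*Proof.* By (2.4), the scalar inequality $(st)^{q/2}\ge\frac q2st^{q-1}-(\frac q2-1)t^q$ gives, for every DS operator $R$ and $u\in L_q^+$,
$$\tau\big((Ru)^{q/2}R(u^{q/2})\big)\ge\|Ru\|_q^q.\tag{3.2}$$

We verify (3.1) with $\eta=1/(32q\kappa^2)$. Let $z\ge0$ with $\|z\|_q=1$ and $\|S^nz\|_q>1-\eta$. Put $z_j=S^jz$ and $\xi_j=z_j^{q/2}$, so that $\|\xi_j\|_2\le1=\|\xi_0\|_2$. By (3.2), $\tau(\xi_jT^{n-j}\xi_n)\ge1-q\eta$ for $0\le j\le n$. Hence
$$\|T^{n-j}\xi_n-\xi_j\|_2\le\sqrt{2q\eta}=1/(4\kappa).$$
In particular $\|T^n\xi_n\|_2\ge3/4$. By (d), $\|M_n\xi_n\|_2\ge3/(4\kappa)$, and so $\|\frac1n\sum_{j=1}^n\xi_j\|_2\ge1/(2\kappa)$.

Now use $2(st)^{q/2}\le st^{q-1}+s^{q-1}t$ and (2.4) with $R=I$:
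$$\frac1{4\kappa^2}\le\frac1{n^2}\sum_{i,j=1}^n\tau(\xi_i\xi_j)\le\frac1{n^2}\sum_{i,j=1}^n\tau(z_iz_j^{q-1})\le\|SM_n(S)z\|_q\le\|M_n(S)z\|_q.$$
This proves (3.1), and Lemma 1 applies. ∎

The case $q=2$ shows that (d) passes to $T^*$.

**Lemma 3.** Assume (d) and let $1<p\le2$. For $h\in L_p^+$ and $m\ge1$,
$$\big\|{\sup_{m\le j<3m}}^{\!\!+}\,T^jh\big\|_p\le3\kappa_{p'}\|h\|_p.$$

*Proof.* Let $q=p'$, $S=T^*$ and $w_j\in L_q^+$ for $m\le j<3m$. By Lemma 2,
$$\Big\|S^m\sum_jS^{j-m}w_j\Big\|_q\le\kappa_q\Big\|\sum_jM_m(S)S^{j-m}w_j\Big\|_q\le3\kappa_q\Big\|M_{3m}(S)\sum_jw_j\Big\|_q\le3\kappa_q\Big\|\sum_jw_j\Big\|_q.$$
Conclude by (M2). ∎

## 4. Entropy controls changes of density

Let $\Phi(t)=(1+t)\log(1+t)-t\ge0$. For a DS operator $R$ and $a,a'\in\mathcal S_+$, define
$$\Delta_R(a,a')=\tau\Phi(a)-\tau\Phi(a')-\tau\big(\Phi'(a')(Ra-a')\big).$$
This is affine in $R$. When $a'=Ra$ it equals $\tau\Phi(a)-\tau\Phi(a')$.

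**Lemma 4.** We always have $\Delta_R(a,a')\ge0$. Suppose also that $Ra\le\gamma a'$ with $\gamma\ge1$. Put $b=1+a$, $b'=1+a'$ and
$$\widetilde Rz=b'^{-1/2}R(b^{1/2}zb^{1/2})\,b'^{-1/2}.$$
Then for every self-adjoint $z\in\mathcal M$,
$$\|\widetilde Rz-Rz\|_2^2\le2\gamma\,\|z\|_\infty^2\,\Delta_R(a,a').$$

*Proof.* Assume $\|z\|_\infty\le1$. Write $X\circ Y=\frac12(XY+YX)$, $H=\log b$ and $H'=\log b'$. Both $H$ and $H'$ lie in $\mathcal S_+$. For $0\le\theta\le1$ define
$$\Psi_\theta(X)=b'^{-\theta/2}R(b^{\theta/2}Xb^{\theta/2})\,b'^{-\theta/2},$$
$$G_\theta=\Psi_\theta(H^2)-2H'\circ\Psi_\theta(H)+H'\Psi_\theta(1)H',$$
$$Y_\theta=\tfrac{d}{d\theta}\Psi_\theta(z)=\Psi_\theta(H\circ z)-H'\circ\Psi_\theta(z).$$
Then $G_\theta,Y_\theta\in\mathcal S$, and $\widetilde Rz-Rz=\int_0^1Y_\theta\,d\theta$ in $L_2$.

*Step 1: a quadratic inequality.* A positive map is completely positive on commutative C\*-subalgebras. So for self-adjoint $X$,
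$$\begin{pmatrix}\Psi_\theta(X^2)&\Psi_\theta(X)\\ \Psi_\theta(X)&\Psi_\theta(1)\end{pmatrix}\ge0.$$
Multiply by the row $(1,-H')$ on the left and by its adjoint on the right, and take $X=H+\sigma z$. This gives
$$G_\theta+2\sigma Y_\theta+\sigma^2\Psi_\theta(z^2)\ge0\qquad(\sigma\in\mathbb R).\tag{4.1}$$
In particular $G_\theta\ge0$.

*Step 2: $\int_0^1\tau(G_\theta)\,d\theta\le2\Delta_R(a,a')$.* This step does not use $Ra\le\gamma a'$, so it also proves that $\Delta_R\ge0$. We may assume that $a$ and $a'$ have finite spectra $\{s_i\}$ and $\{t_j\}$. With $u_{ij}=(1+s_i)/(1+t_j)$, formula (2.4) gives
$$\int_0^1\tau(G_\theta)\,d\theta=\sum\nu_{ij}\int_0^1u_{ij}^\theta\log^2u_{ij}\,d\theta=\sum\nu_{ij}(u_{ij}-1)\log u_{ij}.$$

For $u=(1+s)/(1+t)$ put
$$B(s,t)=\Phi(s)-\Phi(t)-\Phi'(t)(s-t)=(1+t)(u\log u-u+1).$$
We claim that $(u-1)\log u\le2B(s,t)$. For $u\ge1$ this follows from $(u+1)\log u\ge2(u-1)$. For $u=e^{-\ell}<1$ we have $1+t\ge1/u$, so
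$$2B(s,t)\ge2(e^\ell-1-\ell)\ge\ell^2\ge(1-e^{-\ell})\ell.$$

Finally, since $t\Phi'(t)-\Phi(t)\ge0$,
$$\sum\nu_{ij}B(s_i,t_j)=\tau(R\Phi(a))-\tau(\Phi'(a')Ra)+\tau\big((a'\Phi'(a')-\Phi(a'))R1\big)\le\Delta_R(a,a').$$

*Step 3: $\|Y_\theta\|_2^2\le\gamma\,\tau(G_\theta)$.* We have $R(b^\theta)\le(Rb)^\theta\le\gamma b'^\theta$, so $\Psi_\theta(z^2)\le\Psi_\theta(1)\le\gamma$. Let $f$ be a projection of finite trace. Taking the trace of (4.1) against $f$ and then the discriminant gives
$$\tau(fY_\theta)^2\le\gamma\,\tau(f)\,\tau(fG_\theta).$$
Fix $\rho>1$, and let $f$ run through the spectral projections of $Y_\theta$ for the intervals $\pm(\rho^i,\rho^{i+1}]$, $i\in\mathbb Z$. For these projections the last inequality yields $\tau(fY_\theta^2)\le\rho^2\gamma\,\tau(fG_\theta)$. Sum over $f$ and let $\rho\downarrow1$.

Since $\|\widetilde Rz-Rz\|_2^2\le\int_0^1\|Y_\theta\|_2^2\,d\theta$, Steps 2 and 3 prove the lemma. ∎

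## 5. All scales: proof of Theorem A

Assume (d). Put $\Lambda=192$ and define $\varepsilon>0$ by $4\kappa(\Lambda+1)\sqrt{2\varepsilon}=\frac14$. For $x\in\mathcal S_+$ and $k\ge0$ set
$$y_k=T^{2^k}x,\qquad a_k=4\varepsilon^{-1}M_{2^k}J_{2^k}x,\qquad h_k=(y_k-3a_k)_+.$$

**Proposition 5.** For $1<p<2$ we have $\sum_{k\ge0}\|h_k\|_p^p\le C(p,\kappa)\|x\|_p^p$.

*Proof.* Let $\psi(t)=(t-1)_+/(t+1)$. For $\mu>0$ define
$$v_{k,\mu}=(\mu+a_k)^{-1/2}y_k(\mu+a_k)^{-1/2},\qquad Z_k(\mu)=\|\psi(v_{k,\mu})\|_2,$$
$$\delta_k(\mu)^2=\big[\tau\Phi(a_k/\mu)-\tau\Phi(a_{k+1}/\mu)\big]+\big[\tau\Phi(y_k/\mu)-\tau\Phi(y_{k+1}/\mu)\big].$$
Both brackets are nonnegative, by (2.1) and Lemma 4. Since $\frac121_{(3,\infty)}\le\psi\le1_{(1,\infty)}$, (2.5) gives
$$\tfrac14\,n_+(y_k-3a_k-3\mu)\le Z_k(\mu)^2\le n_+(y_k-\mu).\tag{5.1}$$

The main point is the recursion
$$Z_{k+1}(\mu)\le\tfrac14Z_k(\mu)+2Z_k(64\mu)+C_\kappa\,\delta_k(\mu).\tag{5.2}$$
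Replacing $x$ by $x/\mu$, we may assume $\mu=1$. Write $m=2^k$, $R=T^m$, $J=J_{2m}$, $\delta=\delta_k(1)$, and
$$a=a_k,\qquad y=y_k,\qquad b=1+a,\qquad c=1+y,\qquad v=b^{-1/2}yb^{-1/2}.$$
Primes denote the same objects with index $k+1$.

*Step 1: three applications of Lemma 4.* By (2.1), $a'=\frac14(I+R+J+RJ)a$. Hence $Ra\le4a'$ and $Ja\le4a'$. Since $\Delta$ is nonnegative and affine in the operator, $\Delta_R(a,a')$ and $\Delta_J(a,a')$ are at most $4\delta^2$. Also $y'=Ry$, so $\Delta_R(y,y')\le\delta^2$.

Let $\widetilde R$ and $\widetilde J$ be the maps of Lemma 4 for the pair $(a,a')$. Let $\widehat R$ be the map for $R$ and the pair $(y,y')$. For every self-adjoint $u\in\mathcal M$,
$$\|\widetilde Ru-Ru\|_2,\quad\|\widetilde Ju-Ju\|_2,\quad\|\widehat Ru-Ru\|_2\ \le\ 6\delta\|u\|_\infty.\tag{5.3}$$

*Step 2: the moderate part of $v$ is contracted.* Put $f=1_{(1,\infty)}(v)$ and $z=(v-1)1_{(1,\Lambda]}(v)$. Then $0\le z\le\Lambda-1$, $z=zf$, and $\|z\|_2\le(\Lambda+1)Z_k(1)$.

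By (2.2), $T^mJx\le e^{1/2}T^jJx$ for $0\le j<m$. Averaging over $j$ gives
$$Jy\le e^{1/2}M_mJx\le4M_{2m}Jx=\varepsilon a'.$$
Since $f\le v$, it follows that $\widetilde Jf\le\widetilde Jv=b'^{-1/2}(Jy)b'^{-1/2}\le\varepsilon$.

Let $g=Jz$, so that $0\le g\le\Lambda$. By Cauchy–Schwarz, Kadison's inequality and (5.3),
$$\|g\|_2^4=\tau(zfJ^*g)^2\le\|z\|_2^2\,\tau\big(f(J^*g)^2\big)\le\|z\|_2^2\,\tau(g^2Jf)\le\|z\|_2^2\big(\varepsilon\|g\|_2^2+6\Lambda\delta\|g\|_2\big).$$
So either $\|g\|_2\le6\Lambda\delta/\varepsilon$ or $\|g\|_2\le\sqrt{2\varepsilon}\,\|z\|_2$. Now apply (d) to $z$, and use (2.2):
$$\|Rz\|_2\le4\kappa\|Jz\|_2\le\tfrac14Z_k(1)+C_\kappa\delta.\tag{5.4}$$

*Step 3: the large part of $v$ is seen at a higher level.* Put
$$w=c^{-1/2}b^{1/2}\,v1_{(\Lambda,\infty)}(v)\,b^{1/2}c^{-1/2}.$$
Then $0\le w\le c^{-1/2}yc^{-1/2}\le1$. By (2.5) and (5.1),
$$\|w\|_2^2\le n_+(w)=n_+(y-\Lambda a-\Lambda)\le n_+(y-3a-3\cdot64)\le4Z_k(64)^2.$$
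Hence, by (5.3),
$$\|\widehat Rw\|_2\le2Z_k(64)+6\delta.\tag{5.5}$$

*Step 4: proof of (5.2).* From $v\le1+z+v1_{(\Lambda,\infty)}(v)$ we get
$$y\le b^{1/2}(1+z)b^{1/2}+c^{1/2}wc^{1/2}.$$
By (5.3), $\widetilde R(1+z)\le1+Rz+r$, where $r$ is self-adjoint and $\|r\|_2\le6\Lambda\delta$. Applying $R$ to the last display therefore gives
$$y'-b'\le b'^{1/2}(Rz+r)b'^{1/2}+c'^{1/2}(\widehat Rw)c'^{1/2}.$$

Let $X=(1+v')^{-1/2}b'^{-1/2}$. Then $X(b'+y')X^*=1$. Since $b'$ and $c'$ are at most $b'+y'$, the operators $Xb'^{1/2}$ and $Xc'^{1/2}$ are contractions. Multiplying by $X$ on the left and $X^*$ on the right, we obtain
$$A:=(v'-1)(v'+1)^{-1}\le B,\qquad\text{where }\ \|B\|_2\le\|Rz\|_2+\|r\|_2+\|\widehat Rw\|_2.$$
Now $A_+=\psi(v')$ and $\|A_+\|_2^2=\tau(A_+A)\le\tau(A_+B)$. Thus $Z_{k+1}(1)\le\|B\|_2$. Together with (5.4) and (5.5), this proves (5.2).

*Step 5: summation.* Let $\alpha_k$ and $\beta_k$ be the norms of $Z_k$ and $\delta_k$ in $L_2((0,\infty),\mu^{p-1}d\mu)$. By (5.1), $\alpha_0^2\le\|x\|_p^p$. Since $2\cdot64^{-p/2}\le\frac14$, (5.2) gives
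$$\alpha_{k+1}\le\tfrac12\alpha_k+C_\kappa\beta_k.$$
The sum $\sum_k\delta_k(\mu)^2$ telescopes, so
$$\sum_k\beta_k^2\le\int_0^\infty\big(\tau\Phi(a_0/\mu)+\tau\Phi(y_0/\mu)\big)\mu^{p-1}d\mu=\big(\|a_0\|_p^p+\|y_0\|_p^p\big)\int_0^\infty\frac{\Phi(t)}{t^{p+1}}\,dt.$$
The last integral is finite because $1<p<2$. Hence $\sum_k\alpha_k^2\le C(p,\kappa)\|x\|_p^p$. Finally, by (5.1),
$$\|h_k\|_p^p=p\,3^p\int_0^\infty n_+(y_k-3a_k-3\mu)\,\mu^{p-1}d\mu\le4p\,3^p\alpha_k^2.\qquad∎$$

**Proof of Theorem A.** The implications (a) ⇒ (b) ⇒ (c) are trivial. The implication (c) ⇒ (d) and the statement on $T^*$ were proved in §3.

Assume (d), and let $1<p<2$ and $x\in\mathcal S_+$. By (2.3) there is $x^\sharp$ with $J_{2^k}x\le x^\sharp$ for all $k$ and $\|x^\sharp\|_p\le C\|x\|_p$. By Lemma 3 there are $H_k$ with
$$T^jh_k\le H_k\quad(2^k\le j<3\cdot2^k),\qquad\|H_k\|_p\le C\|h_k\|_p.$$
Put $H=(\sum_kH_k^p)^{1/p}$. Then $H_k\le H$, and $\|H\|_p\le C\|x\|_p$ by Proposition 5.

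Given $n\ge2$, choose $m=2^k$ with $2m\le n<4m$. Using $y_k\le3a_k+h_k$ and (2.2),
$$T^nx=T^{n-m}y_k\le3T^{n-m}a_k+T^{n-m}h_k\le12e^4\varepsilon^{-1}x^\sharp+H.$$
Adding $x+Tx$ to this majorant covers $n=0,1$. Linearity and density give (Max$_p$) for $1<p<2$. Interpolation with the trivial case $p=\infty$ gives the remaining $p$. All constants depend only on $p$ and $\kappa$. ∎

## 6. Resolvent conditions

Let $T$ be a positive contraction on $L_p$. For $s\ge1$ and $\zeta\in\mathbb T$, put $r=1+1/s$ and
$$P_{s,\zeta}=(1+s-s\bar\zeta T)^{-1}=s^{-1}\zeta\,(r\zeta-T)^{-1}.$$
This is the Abel mean of $\bar\zeta T$. For an integer $L\ge0$,
$$P_{s,\zeta}^{L+1}=(1+s)^{-L-1}\sum_n\binom{n+L}{L}r^{-n}\bar\zeta^nT^n.$$
Taking Fourier coefficients gives, for $s\le n<2s$,
$$T^n=c_{n,s}\,s\int_{\mathbb T}\zeta^nP_{s,\zeta}^{L+1}\,d\zeta,\qquad0<c_{n,s}\le C_L.\tag{6.1}$$

**Proof of Corollary B.** Let $z\in L_2^+$. Since $\tau(T^iz\,T^jz)\ge0$, we have $\|P_{n,\zeta}z\|_2\le\|J_nz\|_2$. Also $J_nz\le\sum_{i\ge0}2^{-i}T^{in}M_nz$, so $\|J_nz\|_2\le2\|M_nz\|_2$. Formula (6.1) with $s=n$ and $L=2$ now gives
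$$\|T^nz\|_2\le Cn\int_{\mathbb T}\|P_{n,\zeta}\|^2\,d\zeta\cdot\|M_nz\|_2\le C\,\Gamma(T)\,\|M_nz\|_2.$$
This is (d).

If $T$ is $\mathrm{Ritt}_E$ on $L_2$ with constant $K$, then $\Gamma(T)\le K^2|E|$, because $\int|r\zeta-\xi|^{-2}d\zeta=(r^2-1)^{-1}$ for $\xi\in\mathbb T$.

Suppose finally that the numerical range lies in a polygon $\Delta\subset\overline{\mathbb D}$, and put $E=(\Delta\cap\mathbb T)\cup\{1\}$. Then $\operatorname{dist}(w,E)\le C(1-|w|)$ for $w\in\Delta$. So for $|\lambda|>1$,
$$\|(\lambda-T)^{-1}\|\le\frac1{\operatorname{dist}(\lambda,\Delta)}\le\frac{1+C}{\operatorname{dist}(\lambda,E)}.\qquad∎$$

**Example.** Let $\mathcal M$ be the algebra of bounded sequences of $2\times2$ matrices, and let $(\lambda_j)$ be dense in $\overline{\mathbb D}$. Let $T$ fix the diagonals and multiply the off-diagonal entries of the $j$-th matrix by $\lambda_j$ and $\bar\lambda_j$. Then $T$ is DS. For $z\ge0$ we have $\|z\|_2\le\sqrt2\,\|\operatorname{diag}z\|_2$, so (d) holds with $\kappa=\sqrt2$. Yet the spectrum of $T$ is $\overline{\mathbb D}$.

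## 7. A single $L_p$-space: proof of Theorem C

By [NA], inequality (2.3) holds for every positive contraction on $L_p$, $1<p<\infty$. Since that preprint is very recent, a proof is included in the Appendix.

We work with sequences of a fixed finite length, and no constant depends on that length. Put
$$\mathcal A=L_p(\mathcal M;\ell_\infty),\qquad\mathcal B=\ell_p(L_p),\qquad\theta=\min(1,p-1),\qquad\mathcal X=[\mathcal A,\mathcal B]_\theta,$$
with $\mathcal X=\mathcal B$ when $p\ge2$. By (M3), $\mathcal X\subset\mathcal A$ contractively.

If $\operatorname{Re}(\omega u_k)\le a$ for all $\omega\in\mathbb T$, then $\operatorname{Re}(\omega P_{2^k,\zeta}u_k)\le J_{2^k}a$ for all $\omega,\zeta\in\mathbb T$. So (M4) and (2.3) give, for any choice of $\zeta_k\in\mathbb T$,
$$\|(P_{2^k,\zeta_k}u_k)_k\|_{\mathcal A}\le C_p\|(u_k)_k\|_{\mathcal A}.\tag{7.1}$$

The next lemma adapts two classical ideas: Pisier's telescoping by uniform convexity [Pi], and Stein's use of a maximal function for $p<2$ [S2].

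**Lemma 6.** For every positive contraction $T$ on $L_p$ and every $\xi\in\mathbb T$,
$$\big\|(P_{2^k,\xi}x-P_{2^{k+1},\xi}x)_k\big\|_{\mathcal X}\le C_p\|x\|_p.$$

*Proof.* First let $\xi=1$, $x\ge0$ and $\|x\|_p=1$. Put $x_k=J_{2^k}x$ and $x_k'=J_{2^{k+1}}x_k$. By (2.1), $x_{k+1}=\frac12(x_k+x_k')$, and $\|x'_k\|_p\le\|x_k\|_p$. If $p\ge2$, Clarkson's inequality [PX] gives
$$\|x_k-x_{k+1}\|_p^p\le\|x_k\|_p^p-\|x_{k+1}\|_p^p,$$
and we sum over $k$.

Now let $p<2$ and $\gamma=1-p/2$. For $u,u'\in L_p^+$ put
$$D(u,u')=\|u\|_p^p-\|u'\|_p^p-p\,\tau(u'^{p-1}(u-u'))\ge0.$$
We have $D(x_k,x_{k+1})+D(x_k',x_{k+1})\le2(\|x_k\|_p^p-\|x_{k+1}\|_p^p)$, so $\sum_kD(x_k,x_{k+1})\le2$.

We claim that there is $w\in L_2$ with
$$u-u'=u^\gamma w+wu'^\gamma,\qquad\|w\|_2^2\le\tfrac2{p(p-1)}D(u,u').$$
For $u=\sum s_ie_i$ and $u'=\sum t_jf_j$ with finite spectrum, take $w=\sum\frac{s_i-t_j}{s_i^\gamma+t_j^\gamma}e_if_j$, omitting the pair $(0,0)$. The terms are orthogonal in $L_2$, and the bound follows from Taylor's inequality
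$$s^p-t^p-pt^{p-1}(s-t)\ge\tfrac{p(p-1)}2(s-t)^2\max(s,t)^{-2\gamma}.$$
In general, approximate $u,u'$ and take a weak limit of the $w$'s in $L_2$.

Thus $x_k-x_{k+1}=x_k^\gamma w_k+w_kx_{k+1}^\gamma$ with $\sum\|w_k\|_2^2\le C_p$. Let $w_k=u_k|w_k|$ be the polar decomposition, and consider
$$F_k(\lambda)=x_k^{(1-\lambda)/2}\,u_k\,|w_k|^{(1+\lambda)/p}\qquad(0\le\operatorname{Re}\lambda\le1).$$
(To ensure analyticity and continuity, truncate the spectra of $x_k$ and $|w_k|$ to compact subsets of $(0,\infty)$ and pass to the limit afterwards.) We have $F_k(p-1)=x_k^\gamma w_k$, and the boundary values are bounded as follows.

- On $\operatorname{Re}\lambda=1$, $\|F(\lambda)\|_{\mathcal B}^p\le\sum\|w_k\|_2^2\le C_p$.
- On $\operatorname{Re}\lambda=0$, use (2.3) to choose $a\ge x_k$ for all $k$, with $\|a\|_p\le C_p$. Put $b=(\sum_j|w_j|^2)^{1/p}\ge|w_k|^{2/p}$. Then $F_k(\lambda)=a^{1/2}c_kb^{1/2}$ with contractions $c_k$, so $\|F(\lambda)\|_{\mathcal A}\le C_p$.

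Hence $\|(x_k^\gamma w_k)_k\|_{\mathcal X}\le C_p$. The terms $w_kx_{k+1}^\gamma$ are treated symmetrically. By linearity, this settles the case $\xi=1$.

For general $\xi$, apply that case to the positive contraction $(\widehat TG)(\omega)=T(G(\bar\xi\omega))$ on $L_p(\mathbb T;L_p)$ and to $G(\omega)=\omega x$. Here $\widehat T^jG(\omega)=\omega(\bar\xi T)^jx$. Then apply the map $G\mapsto\int\bar\omega G(\omega)\,d\omega$. It is bounded for the $\mathcal B$-norms and, by (M4), for the $\mathcal A$-norms. ∎

**Proof of Theorem C.** Fix an integer $L\ge3/\theta$. Partition $\mathbb T$ into sets $I_\xi$, $\xi\in E$, so that $\xi$ is a nearest point of $E$ for every point of $I_\xi$.

Fix $\xi\in E$ and $t\in\mathbb R$. Put $\zeta_k=\xi e^{it/2^k}$, and let $\mathcal K(\xi,t)$ be the set of $k\ge0$ with $|t|<2^k\pi$ and $\zeta_k\in I_\xi$. We claim that
$$\big\|(P_{2^k,\zeta_k}^{L+1}x)_{k\in\mathcal K(\xi,t)}\big\|_{\mathcal A}\le C(p,K)\,(1+|t|)^{-2}\|x\|_p.\tag{7.2}$$

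For $k\in\mathcal K(\xi,t)$ write
$$s=2^k,\quad P=P_{s,\zeta_k},\quad A=I-\bar\xi T,\quad\omega=e^{-it/s},\quad\lambda=1+s-s\omega.$$
Then $P^{-1}=\lambda+\omega sA$. Since $|\lambda|^2=1+s(s+1)|1-\omega|^2$, the number $|\lambda|$ is comparable to $1+|t|$, with absolute constants. Also $|\lambda|=s\operatorname{dist}((1+1/s)\zeta_k,E)$, so $\|P\|\le K/|\lambda|$.

Let $U=P_{s,\xi}=(I+sA)^{-1}$ and $D_k=P_{s,\xi}-P_{2s,\xi}$. We have
$$I-U=sAU=(I+2sA)D_k,\qquad I-\lambda P=\omega sAP.$$
Insert these in the identity
$$(\lambda P)^{L+1}-U=(\lambda P)^{L+1}(I-U)-\big(I-(\lambda P)^{L+1}\big)U.$$
The result is $P^{L+1}=\lambda^{-L-1}U+\Theta_kD_k$, where
$$\Theta_k=\Big(P^L-\omega\sum_{i=0}^L\lambda^{i-L-1}P^i\Big)\big(P+2\bar\omega(I-\lambda P)\big).$$

The terms $\lambda^{-L-1}Ux$ satisfy the bound (7.2), by (7.1). Next consider the map $(u_k)\mapsto(\Theta_ku_k)$.

- On $\mathcal B$ its norm is at most $C(1+|t|)^{-L}$, because $\|P\|\le K/|\lambda|$.
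- On $\mathcal A$ its norm is at most $C(1+|t|)$, by (7.1). Indeed $\Theta_k$ is a polynomial in $P$ of degree at most $L+1$ with coefficients $O(|\lambda|)$.

By interpolation its norm on $\mathcal X$ is at most $C(1+|t|)^{1-L\theta}\le C(1+|t|)^{-2}$. Lemma 6 now gives (7.2).

Finally, for $2^k\le n<2^{k+1}$, formula (6.1) with $s=2^k$ reads
$$T^nx=\sum_{\xi\in E}\int_{\mathbb R}\beta_n(\xi,t)\,1_{k\in\mathcal K(\xi,t)}\,P_{2^k,\xi e^{it/2^k}}^{L+1}x\,dt,\qquad|\beta_n(\xi,t)|\le C_L.$$
Repeating entries of a sequence, or multiplying them by scalars of modulus at most $1$, does not increase its maximal norm. Integrating (7.2) in $t$ and summing over $\xi$ proves the theorem. ∎

## 8. The commutative converse: proof of Theorem D

Sufficiency is in [PR], and is also a case of Theorem C. For necessity, assume (Max$_p$) with constant $C$. Fix an integer $N>C^p$ and let $\zeta=e^{2\pi i/N}$.

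*Step 1: $\delta:=\inf\{\|T^nf-\zeta f\|_p:n\ge1,\ \|f\|_p=1\}$ is positive.* Suppose not, and take a minimizing sequence $(n_j,f_j)$. An ultrapower of $L_p$ is again an $L_p$-space as a Banach lattice. On it, $S=(T^{n_j})_j$ is a positive contraction with
$$\big\|\max_{0\le i<N}|S^ig|\big\|\le C\|g\|,$$
and $f=(f_j)_j$ is a unit vector with $Sf=\zeta f$. Since $S|f|\ge|f|$ and $S$ is contractive, $S|f|=|f|$.

We use the classical Perron–Frobenius argument [Sc, Ch. V]. By Kakutani's theorem, the ideal generated by $|f|$ is a space $C(Y)$ in which $|f|$ is the constant $1$. On it $Sg(y)=\int g\,d\mu_y$ for probability measures $\mu_y$. Since $f$ is unimodular, $\int f\,d\mu_y=\zeta f(y)$ forces $f=\zeta f(y)$ $\mu_y$-almost everywhere. Hence $S(\phi\circ f)=\phi\circ(\zeta f)$ for all $\phi\in C(\mathbb T)$.

Choose $\phi\ge0$ supported in an arc of length less than $2\pi/N$, with $g=\phi\circ f\ne0$. Then $g,Sg,\dots,S^{N-1}g$ are disjoint. They have equal norms, because $S^Ng=g$. Thus $N^{1/p}\le C$, a contradiction.

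*Step 2: the resolvent bound.* This is a variant of the discrete Kato criterion; compare [BK]. Let $V=\{w\in\mathbb T:|w-\zeta|\le\delta/2\}$. Unimodular spectral values of a contraction are approximate eigenvalues. So Step 1 gives $\|(w-T^n)^{-1}\|\le2/\delta$ for all $w\in V$ and $n\ge1$. Factoring $\lambda^n-T^n$, we get
$$\|(\lambda-T)^{-1}\|\le2n/\delta\qquad\text{whenever }\lambda\in\mathbb T\text{ and }\lambda^n\in V.$$

Choose an integer $Q$ such that $2\pi/Q$ is less than the length of $V$. Let $E$ be the set of roots of unity of order at most $Q$, and let $\lambda\in\mathbb T\setminus E$. By Dirichlet's theorem there is $1\le q\le Q$ with $\lambda^q=e^{i\vartheta}$ and $0<|\vartheta|\le2\pi/Q$. Then $\operatorname{dist}(\lambda,E)\le|\vartheta|/q$, and $\lambda^{ql}\in V$ for some $1\le l\le4\pi/|\vartheta|$. Therefore
$$\|(\lambda-T)^{-1}\|\le\frac{8\pi}{\delta\operatorname{dist}(\lambda,E)}.$$

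For $r>1$ we have $\|(r\lambda-T)^{-1}\|\le1/(r-1)$. The resolvent identity then gives $\|(r\lambda-T)^{-1}\|\le2\|(\lambda-T)^{-1}\|$. Since $\operatorname{dist}(r\lambda,E)\le r-1+\operatorname{dist}(\lambda,E)$, the operator $T$ is $\mathrm{Ritt}_E$ with constant $1+16\pi/\delta$. ∎

## Appendix: inequality (2.3) on a single $L_p$-space

This result is due to [NA]. It is used only for Theorem C.

Let $T$ be a positive contraction on $L_p$ and let $q=p'$. Take finitely many $w_s\in L_q^+$ with $\|\sum w_s\|_q\le1$, and put
$$G(t)=\sum_se^{-t/s}J_s^*w_s,\qquad w(t)=\sum_ss^{-1}e^{-t/s}w_s.$$
By (M2), we must bound $\|G(0)\|_q$. We have $(I-T^*)G=G'+w$, and Hölder's inequality gives $\tau(G^{q-1}(I-T^*)G)\ge0$. Integrating,
$$\|G(0)\|_q^q\le q\int_0^\infty\tau\big(w(t)G(t)^{q-1}\big)\,dt.$$
Here $G$ is decreasing and $\int_0^\infty w(t)\,dt=\sum w_s$. By discretization and homogeneity, it suffices to prove the following.

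**Claim.** Let $G_1\ge\dots\ge G_n\ge G_{n+1}=0$ and $w_1,\dots,w_n\ge0$, with $\|G_1\|_q\le1$ and $\|\sum w_j\|_q\le1$. Then $\sum_j\|w_j^{1/2}G_j^{(q-1)/2}\|_2^2\le C_q$.

*Proof.* Regard $n$-tuples as columns in the algebra of $n\times n$ matrices over $\mathcal M$. The column $V=((G_j-G_{j+1})^{1/2})_j$ has $\|V\|_{2q}\le1$. For any column $W$,
$$(W_jG_j)_j=\mathcal T(WV^*)V,$$
where $\mathcal T$ is upper triangular truncation. This truncation is bounded on $L_\rho$ for $1<\rho<\infty$, uniformly in $n$ [PX]. So $W\mapsto(W_jG_j)_j$ is bounded from $L_r$ to $L_{r_1}$ whenever $1/r_1=1/r+1/q\le1/2$.

Let $l=\lfloor q/2\rfloor$ and $\sigma=(q-1)/2-l$, so that $\sigma<1/2$.

If $\sigma>0$, then $G_j^{2\sigma}\le G_1^{2\sigma}$. The sum in the claim is thus at most $\|(w_j^{1/2}G_j^l)_j\,G_1^\sigma\|_2^2$. This is bounded, by $l$ applications of the map above and Hölder's inequality.

If $\sigma\le0$, write $w_j^{1/2}=c_jw^{1/2}$, where $w=\sum w_j$ and $\sum c_j^*c_j\le1$. The column $(c_jw^{q/2-\lambda}G_j^\lambda)_j$ has $L_2$-norm at most $1$ on $\operatorname{Re}\lambda=0$. By $l$ applications of the same map, it has $L_2$-norm at most $C_q$ on $\operatorname{Re}\lambda=l$. The three lines lemma at $\lambda=(q-1)/2$ finishes the proof. ∎

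## References

- [B] T. N. Bekjan, Noncommutative maximal ergodic theorems for positive contractions, *J. Funct. Anal.* 254 (2008).
- [BJR] A. Bellow, R. Jones, J. Rosenblatt, Almost everywhere convergence of convolution powers, *Ergodic Theory Dynam. Systems* 14 (1994).
- [BK] *Beurling–Kato theory, Hardy–Sobolev calculus and Ritt operators*, arXiv:2607.10507.
- [BL] O. Bouabdillah, C. Le Merdy, Polygonal functional calculus for operators with finite peripheral spectrum, *Israel J. Math.* 263 (2024).
- [C] M.-D. Choi, A Schwarz inequality for positive linear maps on C\*-algebras, *Illinois J. Math.* 18 (1974).
- [HRW] G. Hong, S. K. Ray, S. Wang, Maximal ergodic inequalities for some positive operators on noncommutative $L_p$-spaces, *J. Lond. Math. Soc.* 108 (2023).
- [JX] M. Junge, Q. Xu, Noncommutative maximal ergodic theorems, *J. Amer. Math. Soc.* 20 (2007).
- [Lo] V. Losert, The strong sweeping out property for convolution powers, *Ergodic Theory Dynam. Systems* 21 (2001).
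- [LX] C. Le Merdy, Q. Xu, Maximal theorems and square functions for analytic operators on $L^p$-spaces, *J. Lond. Math. Soc.* 86 (2012).
- [NA] *Akcoglu's maximal ergodic theorem on non-commutative $L_p$-spaces*, arXiv:2612.15450.
- [Pi] G. Pisier, Martingales with values in uniformly convex spaces, *Israel J. Math.* 20 (1975).
- [PP] M. Pimsner, S. Popa, Entropy and index for subfactors, *Ann. Sci. École Norm. Sup.* 19 (1986).
- [PR] S. Palai, S. K. Ray, *Maximal ergodic theorems for operators with finite peripheral spectrum*, arXiv:2606.16506.
- [PX] G. Pisier, Q. Xu, Non-commutative $L^p$-spaces, in *Handbook of the Geometry of Banach Spaces*, Vol. 2, North-Holland, 2003.
- [Sc] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
- [S1] E. M. Stein, On the maximal ergodic theorem, *Proc. Nat. Acad. Sci. USA* 47 (1961).
- [S2] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton, 1970.
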